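# Sharp rates and complete asymptotics of the physical vacuum boundary for the damped Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the damped compressible Euler equations with a physical vacuum boundary near the Barenblatt solution, in any dimension, for any $\gamma>1$, and without symmetry or irrotationality. We prove global existence and an asymptotic expansion of the flow and of the vacuum boundary to all algebraic orders. We identify the leading term and show that the resulting convergence rates are attained. The expansions also hold near every affine flow, however large.

## 1. Introduction

### 1.1 The problem

Let $n\ge1$ and $\gamma>1$. A gas of mass $M$ obeys
$$\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho(u_t+u\cdot\nabla u)+\nabla\rho^\gamma=-\rho u$$
inside a physical vacuum boundary $\Gamma(t)\subset\mathbb R^n$ that moves with the fluid. On the unit ball $B$ put
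$$\alpha=\tfrac1{\gamma-1},\qquad \nu=n(\gamma-1)+2,\qquad \sigma=\tfrac12(1-|y|^2),\qquad \varrho=c_M\sigma^\alpha,\qquad k_0=(\alpha+1)c_M^{\gamma-1},$$
where $\int_B\varrho=M$. In Lagrangian variables, $\rho(t,\eta)=\varrho/\det\nabla\eta$, $u(t,\eta)=\eta_t$, $\Gamma(t)=\eta(t,\partial B)$, and
$$\eta_{tt}+\eta_t+k_0D_\alpha P(\nabla\eta)=0,\qquad P(F)=\frac{(\det F)^{-1/\alpha}}{\alpha+1}F^{-T},\qquad D_\beta S=\sigma^{-\beta}\operatorname{div}(\sigma^{\beta+1}S).$$
Here $(\nabla\eta)_{ik}=\partial_k\eta_i$ and $(\operatorname{div}S)_i=\partial_kS_{ik}$.

The Barenblatt solution has radius $\bar R(t)=(\nu k_0(1+t))^{1/\nu}$. Liu's exact solution [L] with the same initial data is $\eta=\theta(t)y$, where
$$\theta''+\theta'=k_0\theta^{1-\nu},\qquad (\theta,\theta')(0)=(\bar R,\bar R')(0).$$
The centre of mass is $x_c(t)=\vartheta_0-e^{-t}x_c'(0)$, where $\vartheta_0=x_c(0)+x_c'(0)$. Writing $\eta=x_c+\theta\xi$, we have $\int\varrho\,\xi=0$ and
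$$\xi_{tt}+b\xi_t+\mu\mathcal N(\xi)=0,\qquad \mathcal N(\xi)=\xi+D_\alpha P(\nabla\xi),\qquad b=1+2\theta'/\theta,\qquad \mu=k_0\theta^{-\nu}.\tag{1}$$

### 1.2 Previous results

Let $\varepsilon$ denote the size of the initial perturbation.

- Global existence was proved by Luo and Zeng [LZ] for $n=1$, and by Zeng [Z1] for radial flows with $n=3$.
- In these two cases, Zeng [Z2] proved that the distance from $\Gamma(t)$ to the sphere $|x-\vartheta_0|=\bar R(t)$ is $O_q\big(\varepsilon(\log t)^{-q}+t^{1/\nu-1}\log t\big)$ for every $q>0$. To our knowledge this is the best known rate.
- Without symmetry, Zeng proved almost global existence for $n=3$ [Z3], and then global existence for $n=2,3$ [Z4]. The bound on the flow map in [Z4] is $O(\varepsilon t^{1/\nu}+t^{1/\nu-1}\log t)$. The best decay indicated there for $\xi_t$ is $t^{-1-1/\nu+0}$. Neither gives convergence of the boundary. That paper also treats time-dependent damping, which we do not consider.

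For the porous medium equation, higher-order asymptotics are due to Angenent [A] for $n=1$ and to Seis [S1, S2] in general dimension.

### 1.3 New results

Let $|\cdot|_\beta$ and $\langle\cdot,\cdot\rangle_\beta$ be the norm and inner product of $L^2(B,\sigma^\beta dy)$, and let $\Omega_{ij}=y_i\partial_j-y_j\partial_i$. The letter $Z$ denotes a word $\partial\cdots\partial\,\Omega\cdots\Omega$ of length $|Z|$, and $m=m(Z)$ is its number of $\partial$'s. As in [JM, Z3], define spaces $X^k_\beta$ by
$$\|f\|_{k,\beta}^2=\sum_{|Z|\le k}|Zf|_{\beta+m}^2 .$$

Fix a closed subgroup $G\subset O(n)$. All vector and tensor fields are taken $G$-equivariant, which is no restriction when $G$ is trivial. Put $d=n+2\alpha+3$. If $G=O(n)$, we may instead take $d=\max(n,2\alpha+4)$. Fix an integer $N>d/2+1$, so that $N\ge4$, and set
$$X=X^N_\alpha,\qquad H=X^N_{\alpha+1},\qquad \|f\|_Y^2=\|f\|_X^2+\|\nabla f\|_H^2 .$$
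A *solution* of (1) satisfies $\xi\in L^\infty_{\rm loc}Y$, $\xi_t\in L^\infty_{\rm loc}X$ and $\det\nabla\xi>0$ on $\bar B$. Put
$$F\wedge W=F^TW-W^TF,\qquad \operatorname{curl}r=I\wedge\nabla r,\qquad w=\xi-y,\qquad \omega=\nabla\xi\wedge\nabla\xi_t,$$
$$\varepsilon=\|w(0)\|_Y+\|w_t(0)\|_X+\|\omega(0)\|_H .$$
For the least admissible $N$, the quantity $\varepsilon$ is controlled by the norm used in [Z2] when $n=1$, and by the norm used in [Z4] when $n=2,3$. For radial flows with $n=3$ we may take $N=[\alpha]+4$, as in [Z2], although we measure regularity at the centre in Cartesian coordinates.

Let $\mathcal S=\{(i+j(\gamma-1))/\nu: i,j\in\mathbb N_0\}\setminus\{0\}$.

**Theorem 1 (complete expansion).** *There is $\varepsilon_0>0$ such that for $\varepsilon\le\varepsilon_0$, equation (1) has a unique global solution. There are a $C^1$ diffeomorphism $\Phi$ of $\bar B$ preserving $\varrho\,dy$, and vector-valued polynomials $p_s(y,L)$, such that*
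$$\Big\|\partial_t^j\Big(\xi\circ\Phi^{-1}-y-\sum_{s\in\mathcal S,\ s<a}t^{-s}p_s(y,\log t)\Big)\Big\|_{C^1(\bar B)}\le C_a\,\varepsilon\,t^{-a-j}$$
*for all $a\in(0,\infty)\setminus\mathcal S$, $j=0,1$ and $t\ge1$. Moreover $\Gamma(t)=\{x_c(t)+R(t,e)e:e\in S^{n-1}\}$, and*
$$R(t,e)/\theta(t)\sim1+\sum_{s\in\mathcal S}t^{-s}q_s(e,\log t)$$
*to all orders, uniformly in $e$, with polynomials $q_s$.*

The map $\Phi$ only relabels particles. To describe the leading term, put
$$\Lambda=y\cdot\nabla-\alpha^{-1}\sigma\Delta,\qquad \lambda_{\ell,k}=\ell+2k+(\gamma-1)k(2k+2\ell+n-2).$$
Let $\lambda_G$ be the least $\lambda_{\ell,k}$ such that $(\ell,k)\ne(0,0),(1,0),(0,1)$ and there is a nonzero $G$-invariant homogeneous harmonic polynomial of degree $\ell$. Let $V_G\neq\{0\}$ be the space of $G$-invariant polynomials $\phi$ with $\Lambda\phi=\lambda_G\phi$ and $\langle\nabla\phi,y\rangle_\alpha=0$. Let $\Pi_G$ be the orthogonal projection of $L^2(\sigma^\alpha dy)$ onto $\nabla V_G$.

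**Theorem 2 (sharp rates).** *In Theorem 1 there are $t_*\in\mathbb R$ and $\phi\in V_G$, both of size $O(\varepsilon)$, with the following properties. Put $\theta_*(t)=\theta(t+t_*)$ and $\hat\eta=\eta\circ\Phi^{-1}$. Then, for a fixed $\delta_1>0$,*
$$\begin{aligned}R(t,e)&=\theta_*+\bar R^{\,1-\lambda_G}\big(\lambda_G\phi(e)+O(\varepsilon t^{-\delta_1})\big),\\ \rho(t,\hat\eta)&=\theta_*^{-n}\varrho(y)\big(1+O(\varepsilon\bar R^{-\lambda_G})\big),\\ u(t,\hat\eta)&=x_c'+\theta_*'\,y+O(\varepsilon t^{-1}\bar R^{\,1-\lambda_G}).\end{aligned}\tag{2}$$
*There is $(c_0,c_1)\neq(0,0)$, independent of the solution, such that*
$$\nabla\phi=\Pi_G\big(c_0w(0)+c_1w_t(0)\big)+O(\varepsilon^2).\tag{3}$$
*A nonzero $\phi\in V_G$ does not vanish identically on $S^{n-1}$. Hence the boundary rate $t^{-(\lambda_G-1)/\nu}$ is attained on an open set of data that accumulates at zero.*

**Theorem 3 (large data).** *Let $G$ be trivial, $A_0\in GL^+(n)$ and $A_1\in\mathbb R^{n\times n}$. Suppose that*
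$$\|\xi(0)-A_0y\|_Y+\|\xi_t(0)-A_1y\|_X+\|\omega(0)-A_0\wedge A_1\|_H$$
*is sufficiently small, depending on $A_0$ and $A_1$. Then the solution is global. The expansions of Theorem 1 and (2) hold for large $t$, with $\varepsilon$ replaced by $1$ and constants depending on $A_0,A_1$.*

Here are three special cases of Theorem 2.

**One dimension.** Here $\lambda_G=3\gamma$, and the endpoints satisfy
$$x_\pm(t)=\vartheta_0\pm\theta(t+t_*)+O\big(t^{-\frac{3\gamma-1}{\gamma+1}}\big).$$

**Radial flows, $n=3$.** Here $\lambda_G=10\gamma-6$, and
$$R(t)=\theta(t+t_*)+O\big(t^{-\frac{10\gamma-7}{3\gamma-1}}\big).$$

In both cases $\lambda_G>\nu$. By Lemma 4, every small solution therefore satisfies
$$R-\bar R=\frac{\nu-1}{\nu^2}\,\frac{\bar R\log t}{t}+O\Big(\frac{\bar R}t\Big).$$
This exact algebraic rate replaces the logarithmic bound of [Z2].

**No symmetry, $n\ge2$.** Here $\lambda_G=2$. The trace-free part of $\int\rho\,(x-x_c)\otimes(x-x_c)\,dx$ has a limit $Q_\infty$, and for some $\delta_2>0$,
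$$R(t,e)=\bar R+\frac{n+2\alpha+2}{2M}\,\frac{Q_\infty e\cdot e}{\bar R}+O(t^{-1/\nu-\delta_2}).\tag{4}$$
Thus $\Gamma(t)$ converges to the shifted Barenblatt sphere at the optimal rate $t^{-1/\nu}$.

The proof rests on Proposition 6, which transfers any algebraic decay rate from $L^2$ to the top-order norm, up to a curl term. An entropy inequality that is invariant under relabelling gives a first small rate. Spectral analysis in $L^2$ then improves the rate indefinitely.

## 2. Preliminaries

### 2.1 The scale factor

**Lemma 4.** *Let $q=\theta'/\theta$. Then $q>0$. Both $tq$ and $t\mu$ have complete expansions $1/\nu+\sum_{j\ge1}t^{-j}\pi_j(\log t)$, with polynomials $\pi_j$, which may be differentiated termwise. Also $1/\mu=\nu t+(\nu-1)\log t+O(1)$.*

*Proof.* Since $e^t\theta'$ increases, $\theta'>0$. The equation gives $\theta'\to k_0\theta(\infty)^{1-\nu}$, which forces $\theta\to\infty$ and $q\to0$. For $p=q/\mu$ we have
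$$p'+p=1+(\nu-1)qp=1+(\nu-1)\mu p^2,\qquad (1/\mu)'=\nu p .$$
Hence $p\to1$, $\mu\sim1/(\nu t)$ and $p=1+O(1/t)$.

Suppose $p$ has an expansion with remainder $O(t^{-a})$, $a\notin\mathbb N$. The second equation gives one for $\mu$ with remainder $O(t^{-a-1})$, and then the first does the same for $p$. By induction there are complete expansions, and the equations give expansions of the derivatives. In particular $p=1+\frac{\nu-1}{\nu t}+O(t^{-3/2})$, which gives the last claim. ∎

### 2.2 Structure of the equation

Write $F=\nabla\xi$ and $J=\det F$. The Piola identity gives
$$F^T\mathcal N(\xi)=\nabla\big(\tfrac12|\xi|^2+\sigma J^{-1/\alpha}\big).\tag{5}$$
Since $F\wedge\nabla U=\operatorname{curl}(F^TU)$, we have $F\wedge\nabla\mathcal N(\xi)=0$. Thus, for any map $\xi(t)$,
$$(\partial_t+b)(F\wedge F_t)=F\wedge\nabla\big(\xi_{tt}+b\xi_t+\mu\mathcal N(\xi)\big).\tag{6}$$
For solutions this is Cauchy's identity $\omega_t+b\omega=0$.

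Differentiating $P$ gives
$$P'(F)W=-\mathcal A(F)W+\mathcal B(F)(F\wedge W),\tag{7}$$
where
$$\mathcal A(F)W=\big(WF^{-1}+\alpha^{-1}\operatorname{tr}(WF^{-1})I\big)P(F),\qquad \mathcal B(F)W=F^{-T}WF^{-1}P(F).$$
The operator $\mathcal A(F)$ is symmetric and positive definite, and $\mathcal A(I)\ge1/(\alpha+1)$.

**Entropy.** The field $\mathcal N$ is the $L^2(\sigma^\alpha dy)$ gradient of
$$\mathcal F(\xi)=\int_B\sigma^\alpha\big(\tfrac12|\xi|^2+\tfrac1\gamma\sigma J^{-1/\alpha}\big)dy-\text{const},\qquad \mathcal F(y)=0 .$$
Suppose $\xi$ is a diffeomorphism onto its image, and let $\tilde\rho$ be the push-forward of $\sigma^\alpha dy$. Then $\mathcal F=\int(\frac12|x|^2\tilde\rho+\frac1\gamma\tilde\rho^\gamma)-\text{const}$. This strictly convex functional has the unique minimizer $\sigma_+^\alpha$ among densities of the same mass. We use the entropy–entropy production inequality [CT, O, DD], valid for compactly supported densities of this mass with $\tilde\rho^{\gamma-1/2}\in H^1(\mathbb R^n)$:
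$$0\le\mathcal F(\xi)\le\tfrac12\int\tilde\rho\,|x+\nabla\tilde\rho^{\gamma-1}|^2dx=\tfrac12|\mathcal N(\xi)|_\alpha^2 .\tag{8}$$

**Spectrum** (compare [S1]). By (5), $\mathcal L=\mathcal N'(y)$ is given by
$$\mathcal Lp=\nabla(y\cdot p-\alpha^{-1}\sigma\operatorname{div}p).$$
It is symmetric and preserves the space $\mathcal P_j$ of polynomial fields of degree at most $j$. So $L^2(\sigma^\alpha dy)$ has an orthonormal basis of polynomial eigenfields.

An eigenfield with eigenvalue $\lambda\ne0$ has the form $\nabla\phi$ with $\Lambda\phi=\lambda\phi$. If $h$ is harmonic and homogeneous of degree $\ell$, then $\Lambda$ acts triangularly on the polynomials $|y|^{2k}h$, with distinct diagonal entries $\lambda_{\ell,k}$. The nonzero eigenvalues are therefore the numbers $\lambda_{\ell,k}\in\nu\mathcal S$, and they have finite multiplicity. The index $(1,0)$ gives the constant fields. The index $(0,1)$ gives the field $y$, with eigenvalue $\nu$.

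### 2.3 The weighted spaces

A commutator $[\partial,\Omega]$ is a combination of $\partial$'s. Reordering a word therefore produces words with the same $m$ and fewer rotations. In particular, for $|Z|\le N$,
$$\|\nabla f\|_{N-1,\alpha+1}+|[Z,\nabla]f|_{\alpha+m+1}\le C\|f\|_X .\tag{9}$$
We also use Hardy's inequality:
$$\int\sigma^\beta|f|^p\le C\int\sigma^{\beta+p}(|f|^p+|\nabla f|^p),\qquad \beta>-1,\quad 1\le p<\infty.$$

**Lemma 5.**

(a) *Polynomials are dense in $X^k_\beta$ for $\beta>0$, and in $Y$. The embedding $Y\subset X$ is compact, and $\|f\|_Y\le C(\|f\|_H+\|\nabla f\|_H)$. For $\beta>0$,*
$$\langle D_\beta S,U\rangle_\beta=-\langle S,\nabla U\rangle_{\beta+1}$$
*whenever $|U|_\beta$, $|\nabla U|_{\beta+1}$, $|S|_{\beta+1}$ and $|D_\beta S|_\beta$ are finite.*

(b) *The map $D_\alpha:X^k_{\alpha+1}\to X^{k-1}_\alpha$ is bounded. For $|Z|\le N$,*
$$|ZD_\alpha S-D_{\alpha+m}ZS|_{\alpha+m}\le C\|S\|_H .$$

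(c) *For $k=N-1,N$, the space $X^k_{\alpha+1}$ is an algebra embedded in $C(\bar B)$, and $\|h(f)\|_{k,\alpha+1}\le C\|h\|_{C^k}(1+\|f\|_{k,\alpha+1})^k$. In particular $X\subset C^1(\bar B)$.*

(d) *If $|Z_1|\le N-1$ and $|Z_1|+|Z_2|\le N$, then*
$$|Z_1\nabla v\;Z_2f|_{\alpha+1+m_1+m_2}\le C\|v\|_X\|f\|_H .$$
*There is $\delta_0\in(0,1)$ such that, when $|Z_1|\le N-2$, one may replace $\|v\|_X$ by*
$$[v]:=\|v\|_X^{1-\delta_0}|v|_\alpha^{\delta_0}.$$

*Proof.* (a) The dilates $f(sy)$ converge to $f$ as $s\uparrow1$ and lie in unweighted Sobolev spaces. This gives density. Hardy's inequality gives $|Zf|_{\alpha+m-1}\le C(\|f\|_H+\|\nabla f\|_H)$. This proves the norm bound, and the extra power of $\sigma$ together with Rellich's theorem proves compactness. Likewise $|U|_{\beta-1}<\infty$, which justifies cutting off $U$ near $\partial B$ and integrating by parts.

(b) As in [JM, Z3], direct computation gives
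$$\partial_jD_\beta S=D_{\beta+1}\partial_jS+\sum_k\Omega_{kj}S_{\cdot k}-(\beta+1)S_{\cdot j},\qquad \Omega D_\beta S=D_\beta(\Omega S+SO),$$
where $O$ is a constant matrix. The commutator thus consists of two kinds of terms:

- words of length at most $|Z|$, with $m-1$ factors $\partial$, applied to entries of $S$;
- terms $D_{\alpha+m}Z'(SO)$ with $|Z'|<|Z|$ and $m(Z')=m$.

Both claims now follow from the Hardy bound $|D_\beta S|_\beta\le C(|S|_{\beta+2}+|\nabla S|_{\beta+2})$.

(c) Let $\|\cdot\|_q$ be the $L^q(\sigma^{\alpha+1}dy)$ norm, and put $\mathsf Dg=|g|+\sigma^{1/2}|\nabla g|+\sum|\Omega g|$. The map $y\mapsto(y,z)$, $z=\sqrt{2\sigma}$, identifies $B$ with a hemisphere. The measure becomes a multiple of $z^{2\alpha+3}dS$, and $\mathsf Dg\simeq|g|+|\nabla_Sg|$. The Sobolev and Morrey inequalities with a monomial weight [CR], applied in charts, give
$$\|g\|_q\le C\|\mathsf Dg\|_p\qquad\text{if } 1\le p\le q\le\infty\text{ and }\tfrac1p-\tfrac1q<\tfrac1d .\tag{10}$$
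For radial $g$ this holds with $d=\max(n,2\alpha+4)$, because the problem near $\partial B$ is one-dimensional.

For $g=\sigma^{m/2}Zf$ and $p<\infty$, Hardy's inequality bounds $\|\mathsf Dg\|_p$ by $C\sum_{|Z'|\le|Z|+1}\|\sigma^{m'/2}Z'f\|_p$. Downward induction on $|Z|\le k$ yields
$$\|\sigma^{m/2}Zf\|_q\le C\|f\|_{k,\alpha+1}\quad\text{if }q=2,\ \text{ or if } 2\le q\le\infty\text{ and }\tfrac1q>\tfrac12-\tfrac{k-|Z|}d .\tag{11}$$
When $G=O(n)$, apply (10) to the Euclidean norm of the array of all $\sigma^{m/2}Zf$ with given $m$ and $|Z|$. This norm is a radial function.

If $k>d/2$, then $q=2k/|Z|$ is allowed in (11). The chain rule, the product rule and Hölder's inequality give (c).

(d) Put $s_1=N-1-|Z_1|$ and $s_2=N-|Z_2|$, so that $s_1+s_2>d/2$. Apply Hölder's inequality, (9) and (11) with
$$\frac1{q_1}=\frac{s_2}{2(s_1+s_2)},\qquad\frac1{q_2}=\frac{s_1}{2(s_1+s_2)}.$$
This proves the first claim.

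Now let $s_1\ge1$ and $g=\sigma^{m_1/2}Z_1\nabla v$. If $q_1<\infty$, a larger exponent is also allowed in (11). Hence $\|g\|_{q_1}\le C\|v\|_X^{1-\kappa}\|g\|_2^\kappa$ for some $\kappa>0$. If $q_1=\infty$, then $\|\mathsf Dg\|_p\le C\|v\|_X$ for some $p>d$. Applying (10) to $|g|^2$ with an exponent in $(d,p)$ gives $\|g\|_\infty^2\le C\|g\|_{q}\|v\|_X$ with $q<\infty$, and the same conclusion follows.

Finally, one integration by parts and Hardy's inequality give $\|v\|_{k,\alpha}^2\le C\|v\|_{k-1,\alpha}\|v\|_{k+1,\alpha}$. Therefore $\|g\|_2\le C\|v\|_{N-1,\alpha}\le C\|v\|_X^{1-1/N}|v|_\alpha^{1/N}$. ∎

By (b), a solution has $\xi_{tt}\in L^\infty_{\rm loc}X^{N-1}_\alpha$. So $(\xi,\xi_t)$ is weakly continuous in $Y\times X$, and norm bounds that hold for almost every time hold for every time.

## 3. Top-order estimates

Let $F(t)$ be bounded in $H$, take values in a compact subset of $GL^+(n)$, and have $F_t\in L^\infty$. Write $\mathcal A=\mathcal A(F)$. Suppose that $r\in L^\infty Y$, that $r_t,f\in L^\infty X$ and that $T,g\in L^\infty H$, locally in time, and that
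$$r_{tt}+br_t+\mu(r+D_\alpha T)=\mu f,\qquad T_t=-\mathcal A\nabla r_t+g .\tag{12}$$
By (9) and Lemma 5, for $|Z|\le N$,
$$Zr_{tt}+bZr_t+\mu D_{\alpha+m}ZT=\mu f_Z,\qquad \mathcal A^{-1}ZT_t+\nabla Zr_t=g_Z,\tag{13}$$
where
$$|f_Z|_{\alpha+m}\le C(\|f\|_X+\|r\|_X+\|T\|_H),\qquad |g_Z|_{\alpha+m+1}\le C(\|g\|_H+\|r_t\|_X).$$
Pair the two equations with $\mu^{-1}Zr_t$ and $ZT$. The highest-order terms cancel by Lemma 5(a). For
$$E_1=\frac1{2\mu}\|r_t\|_X^2+\frac12\sum_{|Z|\le N}\langle\mathcal A^{-1}ZT,ZT\rangle_{\alpha+m+1}$$
we obtain
$$\begin{aligned}E_1'+\frac1\mu\Big(b+\frac{\mu'}{2\mu}\Big)\|r_t\|_X^2\le{}&C\|r_t\|_X(\|T\|_H+\|r\|_X+\|f\|_X)\\&+C\|T\|_H\|g\|_H+C\|F_t\|_{L^\infty}\|T\|_H^2 .\end{aligned}\tag{14}$$
To justify this at the stated regularity, mollify (13) in time. By the equations themselves, the mollified fields satisfy the hypotheses of Lemma 5(a). The coefficients are Lipschitz in $t$, so Friedrichs' commutator lemma lets us pass to the limit.

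Let $\mathcal I=[t_0,t_1]$ with $t_0\ge1$ and $t_0+1\le t_1\le\infty$, and put $\mathcal I_t=\mathcal I\cap[t,2t]$. Define
$$\|r\|_{[a]}=\sup_{\mathcal I}t^a\Big(\|r\|_Y+t^{1/2}\|r_t\|_X+\int_{\mathcal I_t}\|r_t\|_X\Big),\qquad |r|_{[a]}=\sup_{\mathcal I}t^a\Big(|r|_\alpha+\int_{\mathcal I_t}|r_t|_\alpha\Big).$$
Fix $\varepsilon_1\le1$ so small that $\|w\|_{[0]}\le\varepsilon_1$ implies $|\nabla w|\le\frac12$ and $\int_{\mathcal I_t}\|\nabla w_t\|_{L^\infty}\le1$.

**Proposition 6.** *For each $a\ge0$ there are $t_a$ and $C_a$ with the following property. Let $t_0\ge t_a$, and let $F=I+\nabla w$ with $\|w\|_{[0]}\le\varepsilon_1$. Suppose that (12) holds on $\mathcal I$ and that*
$$\|T+\mathcal A(I)\nabla r\|_H\le\frac{\|\nabla r\|_H}{2(\alpha+1)}+\mathsf e(t).\tag{15}$$
*Put $\mathsf f=|r|_\alpha+\mathsf e+\|f\|_X+t\|g\|_H$. Then*
$$\|r\|_{[a]}\le C_a\sup_{[t_0,t_0+1]}t^a\big(\|r\|_Y+t^{1/2}\|r_t\|_X\big)+C_a\sup_{\mathcal I}t^a\mathsf f .$$

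The smallness required here does not depend on $a$.

*Proof.* For large $t$, (14) gives
$$E_1'+\frac1{2\mu}\|r_t\|_X^2\le C\mu(\|T\|_H^2+\|r\|_X^2+\mathsf f^2)+C\|F_t\|_{L^\infty}\|T\|_H^2 .$$
Let $E_2=(r,r_t)_X+\frac12\|r\|_X^2$. Pair the first equation of (13) with $Zr$, and use (9) and $|b-1|\le C\mu$:
$$E_2'\le2\|r_t\|_X^2+\mu(T,\nabla r)_H+C\mu\|r\|_X(\|T\|_H+\|r\|_X+\|f\|_X).$$
By (15), $(T,\nabla r)_H\le-c(\|T\|_H^2+\|\nabla r\|_H^2)+C\mathsf e^2$. By compactness of $Y\subset X$, for every $\kappa>0$,
$$\|r\|_X\le\kappa\|r\|_Y+C_\kappa|r|_\alpha .\tag{16}$$
Therefore
$$E_2'+c\mu(\|T\|_H^2+\|r\|_Y^2)\le2\|r_t\|_X^2+C\mu\mathsf f^2 .$$

Let $E=E_1+KE_2$ with $K$ large, and take $t$ so large that $K\mu\le1/16$. Then
$$E\simeq t\|r_t\|_X^2+\|T\|_H^2+K\|r\|_X^2,$$
with constants independent of $K$. By (16), $K\|r\|_X^2\le\|r\|_Y^2+C_K|r|_\alpha^2$. Adding the two differential inequalities gives
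$$E'+\frac{cK}tE+ct\|r_t\|_X^2\le C\|F_t\|_{L^\infty}E+\frac{C_K}t\mathsf f^2,\tag{17}$$
where $c$ and $C$ do not depend on $K$.

We have $\int_s^t\|F_t\|_{L^\infty}\le1+\log_2(t/s)$. For $K=K(a)$ large, Gronwall's inequality therefore gives
$$E(t)\le C(s/t)^{2a+1}E(s)+C_a\int_s^t(\tau/t)^{2a+1}\mathsf f^2\,\frac{d\tau}\tau .$$
Take $s\in[t_0,t_0+1]$. By (15), $\|T\|_H+\mathsf e\simeq\|\nabla r\|_H+\mathsf e$, so the pointwise parts of $\|r\|_{[a]}$ are bounded as claimed. Integrating (17) over $\mathcal I_t$ and using Cauchy–Schwarz bounds the integral part. ∎

The next lemma is used to verify (15).

**Lemma 7.** *Let $w,r\in L^\infty Y$ and $w_t,r_t\in L^\infty X$. Suppose $(I+\nabla w)\wedge\nabla r_t=h\in L^\infty H$. For $|Z|\le N$, let $B_Z$ be the sum of those Leibniz terms $Z_1\nabla w\wedge Z_2\nabla r$ of $Z(\nabla w\wedge\nabla r)$ for which $|Z_2|>N/2$. Then*
$$|B_Z|_{\alpha+m+1}\le C\|w\|_Y\|\nabla r\|_H,$$
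$$|\partial_t(Z\operatorname{curl}r+B_Z)|_{\alpha+m+1}\le C\big(\|h\|_H+[w_t]\,\|r\|_Y+\|w\|_Y[r_t]\big).$$

*Proof.* We have
$$\partial_t(Z\operatorname{curl}r+B_Z)=Zh+\sum_{|Z_2|>N/2}Z_1\nabla w_t\wedge Z_2\nabla r-\sum_{|Z_2|\le N/2}Z_1\nabla w\wedge Z_2\nabla r_t .$$
In each product, the factor with the time derivative carries a word of length at most $N/2\le N-2$. Apply Lemma 5(d). ∎

## 4. Existence

For local theories of the undamped problem, see [CS, JM, IT]. We give a direct proof of the statement we need.

Let $A(t)y$ be an affine solution of (1); the main case is $A\equiv I$. Put $r=\xi-Ay$, $\omega_A=A\wedge A'$ and
$$\mathcal M_A(t)=\|r\|_Y+(1+t)^{1/2}\|r_t\|_X+(1+t)\|\omega-\omega_A\|_H .$$

**Proposition 8.** *Let $t_1\ge0$. There is $C$ such that data at time $t_1$ with $\mathcal M_A(t_1)\le1/C$ give a unique solution on $[t_1,t_1+1]$, and $\mathcal M_A(t)\le C\mathcal M_A(t_1)$ there. If $A\equiv I$, then $C$ is independent of $t_1$.*

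*Proof.* Put $\tilde\omega(t)=\exp(-\int_{t_1}^tb)\,\omega(t_1)$. We first solve (12) for $(r,T)$, with $F=A+\nabla r$, $f=0$,
$$g=\mathcal B(F)\tilde\omega-\mathcal B(A)\omega_A-(\mathcal A(F)-\mathcal A(A))A',$$
and $T=P(F)-P(A)$ at time $t_1$.

*Galerkin scheme.* Approximate $r(t_1)$, $r_t(t_1)$ and $\omega(t_1)$ separately by polynomials, averaged over $G$. Seek $r(t)\in\mathcal P_j$, replacing $D_\alpha T$ by its $L^2(\sigma^\alpha dy)$ projection $\Pi_jD_\alpha T$. This is a finite system of ODEs for $(r,r_t,\Pi_jD_\alpha T)$.

The operator $\sigma^{-\alpha}Z^*\sigma^{\alpha+m}Z$ preserves $\mathcal P_j$. Indeed, $Z$ lowers the degree by $m$, and $\sigma^{-\alpha}Z^*\sigma^{\alpha+m}$ raises it by at most $m$. Hence, for smooth $h$ and $p\in\mathcal P_j$,
$$\langle Z\Pi_jh,Zp\rangle_{\alpha+m}=\langle Zh,Zp\rangle_{\alpha+m}.$$
So this is a Galerkin scheme in the top-order inner product, in the spirit of [KL], and (14) holds for it. Put
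$$\mathcal Q=E_1+\|r\|_X^2+\sum_Z|\nabla Zr+\mathcal A^{-1}ZT|_{\alpha+m+1}^2\simeq\mu^{-1}\|r_t\|_X^2+\|T\|_H^2+\|r\|_Y^2 .$$
By (13), $\partial_t(\nabla Zr+\mathcal A^{-1}ZT)=g_Z+(\mathcal A^{-1})_tZT$. Together with (14), this gives $\mathcal Q'\le C(\mathcal Q+\mathcal M_A(t_1)^2)$ as long as $\mathcal Q$ is small.

The approximations thus exist on $[t_1,t_1+1]$ and obey the required bound. By Lemma 5 and Arzelà–Ascoli, along a subsequence $F$ converges uniformly and $(r,r_t,T)$ converges weak-$*$. The limit solves (12) with the given data.

*Recovery of (1).* Put $\varpi=F\wedge F_t-\tilde\omega$ and $U=D_\alpha(T-P(F)+P(A))$. Both vanish at $t_1$, and $\xi=Ay+r$ satisfies $\xi_{tt}+b\xi_t+\mu\mathcal N(\xi)=-\mu U$. By (6) and (7),
$$\varpi_t+b\varpi=-\mu F\wedge\nabla U,\qquad U_t=-D_\alpha(\mathcal B(F)\varpi).$$
Define the positive definite form
$$\mathfrak b(W,W')=\frac{J^{-1/\alpha}}{2(\alpha+1)}\,(F^{-T}WF^{-1}):(F^{-T}W'F^{-1}).$$
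Since $\varpi$ is antisymmetric, $\mathcal B(F)\varpi:\nabla U=\mathfrak b(\varpi,F\wedge\nabla U)$. The cross terms therefore cancel in the derivative of
$$\int\sigma^{\alpha+1}\mathfrak b(\varpi,\varpi)+\mu|U|_\alpha^2 .$$
Gronwall's inequality gives $\varpi=0$ and $U=0$. So $\xi$ solves (1).

*Uniqueness.* For two solutions with the same data, $r=\xi-\tilde\xi$ and $T=P(\nabla\xi)-P(\nabla\tilde\xi)$ solve (12) with $f=0$ and $|g|\le C|\nabla r|$ pointwise. The version of $\mathcal Q$ that uses only the empty word satisfies $\mathcal Q'\le C\mathcal Q$, so it vanishes. ∎

From now on, $\delta=\frac1{20}\min\mathcal S$, $v=\xi_t$ and $\mathcal D=\mu^{-1}|v|_\alpha^2+\mu|\mathcal N(\xi)|_\alpha^2$.

**Proposition 9.** *There is $C$ such that, if $t_0\ge C$ and $\mathcal M_0:=\mathcal M_I(t_0)\le1/C$, then the solution exists on $[t_0,\infty)$ and*
$$\|w\|_{[0]}^2+\int_{t_0}^\infty(t/t_0)^{2\delta}\mathcal D\,dt\le C\mathcal M_0^2 .$$

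*Proof.* Suppose $\mathcal K=\|w\|_{[0]}\le\varepsilon_1$ on a finite interval $\mathcal I=[t_0,t_1]$. The constants below do not depend on $t_0$ or $t_1$.

*Low norm.* Let $\mathcal G=\mathcal F+|v|_\alpha^2/(2\mu)+\langle\mathcal N,v\rangle_\alpha$. For large $t$,
$$\begin{aligned}\mathcal G'&=-\frac1\mu\Big(b+\frac{\mu'}{2\mu}\Big)|v|_\alpha^2-b\langle\mathcal N,v\rangle_\alpha-\mu|\mathcal N|_\alpha^2+\langle\mathcal N'(\xi)v,v\rangle_\alpha\\&\le-\tfrac14\mathcal D+C\|v\|_X^2 .\end{aligned}\tag{18}$$
By (8), $\mu\mathcal G\le\mathcal D$ and $\mathcal G\ge-\frac\mu2|\mathcal N|_\alpha^2\ge-C\mathcal K^2/t$. Since $2\delta/t\le\mu/8$,
$$(t^{2\delta}\mathcal G)'+\tfrac18t^{2\delta}\mathcal D\le Ct^{2\delta}\|v\|_X^2 .$$
Also $\int_{\mathcal I_t}\|v\|_X^2\le t^{-1/2}\mathcal K^2$. Put $\mathcal M_1=\mathcal M_0+t_0^{-1/4}\mathcal K$. Integrating, and then using Cauchy–Schwarz, we get
$$\int_{\mathcal I}(t/t_0)^{2\delta}\mathcal D\le C\mathcal M_1^2,\qquad \int_{\mathcal I_t}|v|_\alpha\le C\mathcal M_1(t/t_0)^{-\delta}.\tag{19}$$
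Summing over dyadic intervals gives $|w|_\alpha\le C\mathcal M_1$. With Hölder's inequality it also gives $\int_{\mathcal I}[v]\le C(\mathcal M_0+\mathcal K)$.

*High norm.* By (6), $\|\omega(t)\|_H\le e^{t_0-t}\mathcal M_0/(1+t_0)$. Lemma 7, with $r=w$ and $h=\omega$, gives
$$\|\operatorname{curl}w\|_H\le C(\mathcal M_0+\mathcal K^2).$$
The pair $r=w$, $T=P(F)-P(I)$ solves (12) with $f=0$ and $g=\mathcal B(F)\omega$. By (7) and Taylor's formula, (15) holds with $\mathsf e=C(\mathcal M_0+\mathcal K^2)$. Proposition 6 with $a=0$ yields
$$\mathcal K\le C_1(\mathcal M_0+t_0^{-1/4}\mathcal K+\mathcal K^2).$$

For $t_0$ large and $\mathcal K$ small, this gives $\mathcal K\le2C_1\mathcal M_0$. Proposition 8 then extends the solution to $t_1+1$ with $\mathcal K\le C\mathcal M_0$, which is still small. So the bound $2C_1\mathcal M_0$ holds on the longer interval. Induction from $t_1=t_0+1$ completes the proof. ∎

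## 5. Proof of Theorem 1

Finitely many applications of Proposition 8, followed by Proposition 9, give the global solution. We write $\lesssim$ when the constant is independent of the solution. The norms $\|\cdot\|_{[a]}$ and $|\cdot|_{[a]}$ are now taken on $[t_0,\infty)$. The time $t_0$ may increase at each step, independently of the solution. We have
$$\|w\|_{[0]}\lesssim\varepsilon,\qquad \int_t^{2t}|v|_\alpha\lesssim\varepsilon t^{-\delta},\qquad \int_t^{2t}[v]\lesssim\varepsilon t^{-\delta\delta_0}.\tag{20}$$

### 5.1 The limit

By (20) and compactness, $\xi(t)$ converges to a map $\Phi$, weakly in $Y$ and strongly in $X\subset C^1(\bar B)$. Moreover
$$\|\Phi-y\|_Y+|\xi-\Phi|_{[\delta]}\lesssim\varepsilon .$$
Since $\int\mathcal D<\infty$ and $\int\mu=\infty$, inequality (8) gives $\mathcal F(\Phi)=0$. Hence $\Phi$ is a diffeomorphism of $\bar B$ preserving $\sigma^\alpha dy$. By (5), and then by differentiating at $\Psi=y$,
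$$\mathcal N(\Psi\circ\Phi)=\mathcal N(\Psi)\circ\Phi,\qquad \mathcal N'(\Phi)(p\circ\Phi)=(\mathcal Lp)\circ\Phi .\tag{21}$$
Lemma 5 also gives $\|h\circ\Phi\|_Y\lesssim\|h\|_{C^{N+1}}$.

### 5.2 Approximate solutions

An *approximation* is a finite equivariant sum
$$\Psi=y+\sum_{s\in\mathcal S}t^{-s}p_s(y,\log t),$$
where the $p_s$ are polynomials with coefficients $O(\varepsilon)$. At each step, the exponents and degrees will be bounded independently of the solution. Put
$$\mathcal R(\Psi)=\mu^{-1}(\Psi_{tt}+b\Psi_t)+\mathcal N(\Psi),\qquad \psi=\Psi\circ\Phi,\qquad r=\xi-\psi .$$
The set $\mathcal S$ is discrete, closed under addition, and contains $1$. By Lemma 4 and Taylor's formula, $\mathcal R(\Psi)$ has a complete expansion in terms $t^{-s}\tilde p_s(y,\log t)$ with $s\in\mathcal S$. Its coefficients and remainders are $O(\varepsilon)$ in every $C^k(\bar B)$. All bounds on $\mathcal R$ below are meant in these norms.

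Adding $t^{-s}p(y,\log t)$ to $\Psi$ changes $\mathcal R(\Psi)$ by
$$t^{-s}(\nu\partial_L+\mathcal L-\nu s)p\ +\ \text{terms with exponent at least }s+\min\mathcal S .\tag{22}$$
The operator $\nu\partial_L+\mathcal L-\nu s$ has an equivariant right inverse on polynomials in $(y,L)$. Indeed, it is invertible on an eigenspace of $\mathcal L$ with $\lambda\ne\nu s$, and when $\lambda=\nu s$ one integrates in $L$. So the terms of $\mathcal R(\Psi)$ can be removed one at a time.

We say that $\Psi$ has *order $a$* if $\|r\|_{[a]}\lesssim\varepsilon$ and $\mathcal R(\Psi)=O(\varepsilon t^{-a})$.

**Lemma 10.** *Let $a\ge0$ and $0<\kappa\le\delta$. Suppose that $\|r\|_{[a]}+|r|_{[a+\kappa]}\lesssim\varepsilon$ and $\mathcal R(\Psi)=O(\varepsilon t^{-a-\kappa})$. Then $\Psi$ has order $a+\kappa\delta_0$.*

*Proof.* Identity (6) for $\Psi$ gives $\nabla\Psi\wedge\nabla\Psi_t=O(\varepsilon t^{-1-a-\kappa})$. Hence
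$$\omega_\psi:=\nabla\psi\wedge\nabla\psi_t=\nabla\Phi^T\big((\nabla\Psi\wedge\nabla\Psi_t)\circ\Phi\big)\nabla\Phi$$
obeys the same bound in $H$. Also $\|\psi_t\|_Y\lesssim\varepsilon t^{-1-\delta}$, and $\omega$ decays exponentially.

By (7) and (21), $r$ and $T=P(F)-P(\nabla\psi)$ solve (12) with
$$f=-\mathcal R(\Psi)\circ\Phi,\qquad g=\mathcal B(F)\omega-\mathcal B(\nabla\psi)\omega_\psi-\big(\mathcal A(F)-\mathcal A(\nabla\psi)\big)\nabla\psi_t .$$
Furthermore $F\wedge\nabla r_t=h:=\omega-\omega_\psi-\nabla r\wedge\nabla\psi_t$. Thus
$$\|f\|_X+t\|g\|_H+t\|h\|_H\lesssim\varepsilon t^{-a-\kappa}.$$
Hölder's inequality gives $\int_t^{2t}[r_t]\lesssim\varepsilon t^{-a-\kappa\delta_0}$.

We integrate the estimate of Lemma 7 from $t$ to $\infty$. The quantity $Z\operatorname{curl}r+B_Z$ tends to $0$ in distributions, because $r\rightharpoonup0$ in $Y$ and the factors $Z_1\nabla w$ in $B_Z$ converge strongly in $L^2_{\rm loc}$. Using (20), we obtain
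$$\|\operatorname{curl}r\|_H\le C\|w\|_Y\|\nabla r\|_H+O(\varepsilon t^{-a-\kappa\delta_0}).$$
By (7) and Taylor's formula,
$$\|T+\mathcal A(I)\nabla r\|_H\le C\big(\|w\|_Y+\|\nabla\psi-I\|_H\big)\|\nabla r\|_H+C\|\operatorname{curl}r\|_H .$$
In these two inequalities $C$ does not depend on $a$ or $\Psi$. For $t_0$ large, $\|\nabla\psi-I\|_H\le\|\Phi-y\|_Y+\varepsilon$. So, for one fixed $\varepsilon_0$, condition (15) holds with $\mathsf e\lesssim\varepsilon t^{-a-\kappa\delta_0}$. Apply Proposition 6. ∎

Lemma 10 with $\Psi=y$, $a=0$ and $\kappa=\delta$ shows that $y$ has order $a_0:=\delta\delta_0$. In particular
$$\|\xi-\Phi\|_Y\lesssim\varepsilon t^{-a_0}.\tag{23}$$

**Lemma 11.** *Suppose $\Psi$ has order $a>0$ with $a\notin\mathcal S$. By adding terms with exponents larger than $a$, one obtains an approximation of order $a+a_0\delta_0/2$.*

*Proof.* All terms of $\mathcal R(\Psi)$ have exponent larger than $a$. Using (22), we first arrange that $\mathcal R(\Psi)=O(\varepsilon t^{-a-1})$. This preserves $\|r\|_{[a]}\lesssim\varepsilon$. By (23) and Lemma 5,
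$$r_{tt}+br_t+\mu\mathcal N'(\Phi)r=\mu h,\qquad |h|_\alpha\lesssim\varepsilon t^{-a-a_0}.$$
Let $z_\lambda$ and $h_\lambda$ be the components of $r\circ\Phi^{-1}$ and $h\circ\Phi^{-1}$ in the closed $\lambda$-eigenspace of $\mathcal L$. Composition with $\Phi$ is unitary and $\mathcal N'(\Phi)$ is symmetric. So (21) gives
$$z_\lambda''+bz_\lambda'+\lambda\mu z_\lambda=\mu h_\lambda .$$
In the rest of this proof, norms and inner products are those of $L^2(\sigma^\alpha dy)$.

*High modes.* Let $K$ be large. For $\lambda\ge K$ and $t$ large depending on $K$, put
$$E_\lambda=\frac{|z_\lambda'|^2}{2\mu}+\frac{\lambda+K}2|z_\lambda|^2+K\langle z_\lambda,z_\lambda'\rangle\simeq t|z_\lambda'|^2+\lambda|z_\lambda|^2 .$$
Differentiating and using Young's inequality gives
$$E_\lambda'+\frac{cK}tE_\lambda+ct|z_\lambda'|^2\le\frac Ct|h_\lambda|^2,$$
with $c$ and $C$ independent of $K$ and $\lambda$. At time $t_0$ we have $\sum\lambda|z_\lambda|^2=\langle\mathcal N'(\Phi)r,r\rangle\lesssim\varepsilon^2$. Choose $cK>2(a+a_0)$, sum over $\lambda\ge K$ and integrate. This gives $\big|\sum_{\lambda\ge K}z_\lambda\big|_{[a+a_0]}\lesssim\varepsilon$.

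*Low modes.* There are finitely many eigenvalues $0\le\lambda<K$. For each of them put $s=\lambda/\nu$ and $\zeta=z_\lambda+z_\lambda'$. We know that $|z_\lambda|+t^{1/2}|z_\lambda'|\lesssim\varepsilon t^{-a}$ and that $a_0<\frac12$. By Lemma 4,
$$\zeta'+\frac st\zeta=O(\varepsilon t^{-1-a-a_0}).$$
Integrate $(t^s\zeta)'$ from infinity if $s<a+a_0$, and from $t_0$ otherwise. This gives
$$\zeta=c_\lambda t^{-s}+O(\varepsilon t^{-a-a_0/2}),\qquad \zeta'=(c_\lambda t^{-s})'+O(\varepsilon t^{-1-a-a_0/2}).$$
Here $|c_\lambda|\lesssim\varepsilon$, and $c_\lambda=0$ unless $a<s<a+a_0$. In particular there is no such term for $\lambda=0$, so every $c_\lambda$ is a polynomial. Since $z_\lambda''+z_\lambda'=\zeta'$ and $z_\lambda=\zeta-z_\lambda'$, the same two formulas hold with $z_\lambda$ in place of $\zeta$.

Now add $\sum c_\lambda t^{-\lambda/\nu}$ to $\Psi$. By (22), the residual is $O(\varepsilon t^{-a-\delta})$. The new remainder satisfies $\|r\|_{[a]}+|r|_{[a+a_0/2]}\lesssim\varepsilon$. Apply Lemma 10 with $\kappa=a_0/2$. ∎

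### 5.3 Conclusion

Iterate Lemma 11, lowering $a$ very slightly whenever it falls in $\mathcal S$. The orders tend to infinity, and each $p_s$ is changed only finitely often. We obtain one formal series, with zero formal residual, which is asymptotic to $(\xi,\xi_t)$ in $Y\times X$ after composition with $\Phi$.

Truncating an approximation of order $a+1$, and using $X\subset C^1(\bar B)$, gives the estimate of Theorem 1 for large $t$. On bounded time intervals it follows from Propositions 8 and 9.

Write $\xi\circ\Phi^{-1}=y+\hat w$. Since $\hat w$ is small in $C^1$, the boundary is a radial graph. The relation between $y\in\partial B$ and the direction $e$ is
$$R/\theta=(1+2y\cdot\hat w+|\hat w|^2)^{1/2},\qquad y=(R/\theta)e-\hat w(y).$$
Start from $y=e+O(t^{-\delta})$ and substitute repeatedly. Each substitution gains a factor $t^{-\delta}$, and Taylor expansion produces polynomial coefficients. This gives the expansion of $R$. ∎

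## 6. Proof of Theorem 2

**The time shift.** The function $\theta$ extends to small negative times. The map $\tilde\xi=(\theta/\theta_*)\xi$ solves (1) with the shifted coefficients $b_*$ and $\mu_*$. By Lemma 4,
$$\frac\theta{\theta_*}=\exp\Big(-\int_0^{t_*}q(t+\tau)\,d\tau\Big)=1-\frac{t_*}{\nu t}+\cdots$$
has a complete expansion. So $\tilde\xi\circ\Phi^{-1}$ has an expansion that formally solves the shifted equation, with $\tilde p_1=p_1-t_*y/\nu$. Choose $t_*=O(\varepsilon)$ so that $\tilde p_1(\cdot,0)$ is orthogonal to $y$.

**The leading term.** Let $t^{-s}\tilde p_s$ be the first nonzero term after $y$, if there is one. By (22), $(\nu\partial_L+\mathcal L-\nu s)\tilde p_s=0$. Since $\tilde p_s$ is a polynomial in $L$ and $\mathcal L$ is diagonalizable, $\tilde p_s$ is independent of $L$ and is an eigenfield with eigenvalue $\nu s$.

This field is equivariant. It has mean zero, because $\int\varrho\,\xi=0$. It is orthogonal to $y$: by the choice of $t_*$ if $s=1$, and because $\mathcal Ly=\nu y$ otherwise. Hence $\nu s\ge\lambda_G$, and in the case of equality $\tilde p_s\in\nabla V_G$. Consequently, for some $\phi\in V_G$ of size $O(\varepsilon)$,
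$$\hat\eta=x_c+\theta_*\Big(y+\bar R^{-\lambda_G}\big(\nabla\phi+O(\varepsilon t^{-\delta_1})\big)\Big)\quad\text{in }C^1(\bar B),\tag{24}$$
with the corresponding formula for the time derivative. On $\partial B$ we have $y\cdot\nabla\phi=\Lambda\phi=\lambda_G\phi$. The three formulas in (2) follow.

**The amplitude.** Now let $s=\lambda_G/\nu$ and $\tilde r=\tilde\xi-\Phi$. The expansion in $Y\times X$ gives, for all $t\ge0$,
$$\|\tilde r\|_Y+(1+t)|\tilde r_t|_\alpha\lesssim\varepsilon(1+t)^{-s}.$$
Fix $\varphi\in V_G$ and put $z=\langle\tilde r,(\nabla\varphi)\circ\Phi\rangle_\alpha$. We have $|b_*-b|+|\mu_*-\mu|\lesssim\varepsilon(1+t)^{-2}$. Together with (21), this gives
$$z''+bz'+\lambda_G\mu z=h,\qquad |h|\lesssim\varepsilon^2(1+t)^{-1-s-\min(s,1)}.$$

Consider the adjoint system
$$\chi_1'=b\chi_1-\chi_0,\qquad\chi_0'=\lambda_G\mu\chi_1.$$
Its matrix has integrable derivative and tends to a matrix with eigenvalues $0$ and $1$. Its small eigenvalue is $s/t$ plus an integrable function. Levinson's theorem [CL, Ch. 3, Thm. 8.1] therefore provides a solution $(\chi_0,\chi_1)=t^s((1,1)+o(1))$. Since $(\chi_1z'+\chi_0z)'=\chi_1h$,
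$$(\nu k_0)^{-s}\langle\nabla\phi,\nabla\varphi\rangle_\alpha=\lim_{t\to\infty}t^sz=\chi_0(0)z(0)+\chi_1(0)z'(0)+O(\varepsilon^2).$$

Because $\Phi$ preserves the measure, $\int\sigma^\alpha(\varphi\circ\Phi-\varphi)=0$. Taylor's formula then gives $\langle\Phi-y,\nabla\varphi\rangle_\alpha=O(\varepsilon^2)$. Up to $O(\varepsilon^2)$, the time shift changes the initial data only by multiples of $y$, which is orthogonal to $\nabla\varphi$. Hence
$$z(0)=\langle w(0),\nabla\varphi\rangle_\alpha+O(\varepsilon^2),\qquad z'(0)=\langle w_t(0),\nabla\varphi\rangle_\alpha+O(\varepsilon^2).$$
This proves (3) with $(c_0,c_1)=(\nu k_0)^s(\chi_0,\chi_1)(0)\ne(0,0)$.

It follows that $\phi\ne0$ on the open set of data where $|\Pi_G(c_0w(0)+c_1w_t(0))|_\alpha>C\varepsilon^2$. For $\varphi\ne0$, this set contains $(w,w_t)(0)=\tau(c_0\nabla\varphi,c_1\nabla\varphi)$ for all small $\tau\neq0$.

**The boundary trace.** Suppose a nonzero $\phi\in V_G$ vanishes on $\partial B$. Write $\phi=\sigma^jh$, where $j\ge1$ and $h$ is a polynomial not vanishing identically on $\partial B$. Then
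$$\Lambda\phi=-j\big(1+\tfrac{j-1}\alpha\big)\sigma^{j-1}h+O(\sigma^j).$$
This contradicts $\Lambda\phi=\lambda_G\phi$. ∎

**Proof of (4).** For $n\ge2$ and trivial $G$, we have $\phi=\frac12Sy\cdot y$ with $S$ symmetric and trace-free. Since $\int\varrho\,y\otimes y=\frac M{n+2\alpha+2}I$, formula (24) gives $Q_\infty=\frac{2M}{n+2\alpha+2}S$. Finally $\theta_*-\bar R=O(\bar R^{1-\nu}\log t)$ and $\nu>2$, so (4) follows from (2). ∎

## 7. Proof of Theorem 3

Affine flows of the undamped equations were studied by Sideris [Si]. In our setting,
$$\mathcal N(Ay)=\big(A-(\det A)^{-1/\alpha}A^{-T}\big)y,$$
so (1) reduces to an ODE for $A$. Let $A(t)$ be its solution with data $(A_0,A_1)$.

The function $\mathcal F(Ay)$ is proper on $GL^+(n)$, and
$$\Big(\mathcal F+\frac{|v|_\alpha^2}{2\mu}\Big)'=-\frac1\mu\Big(b+\frac{\mu'}{2\mu}\Big)|v|_\alpha^2 .$$
The bracket on the right is bounded, and it is positive for large $t$. Hence $A(t)$ is global and stays in a compact subset of $GL^+(n)$.

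For linear fields, $\|v\|_X\le C|v|_\alpha$. So (18) gives $\mathcal G'\le-\mathcal D/8$ for large $t$. Since $\mathcal G$ is bounded below, $\int\mathcal D<\infty$. Choose $t_j\to\infty$ such that $t_j\mathcal D(t_j)\to0$ and $A(t_j)\to O$. Then $t_jA'(t_j)\to0$ and $OO^T=(\det O)^{-1/\alpha}I$. Taking determinants shows that $O\in SO(n)$. Also $\omega_A$ decays exponentially.

Equation (1) is invariant under $\xi\mapsto O^{-1}\xi$. For the solution $O^{-1}Ay$ we have just shown that $\mathcal M_I(t_j)\to0$. Fix a large $j$. By finitely many applications of Proposition 8, data sufficiently close to $(A_0y,A_1y)$ give a solution $\xi$ on $[0,t_j]$, and $\mathcal M_I(t_j)$ is small for $O^{-1}\xi$.

Proposition 9, Section 5 and the proof of (2) now apply to $O^{-1}\xi$ for large $t$, with constants depending on $t_j$. Replacing $\Phi$ by $O\Phi$, and $p_s(y,L)$ by $Op_s(O^{-1}y,L)$, gives the statement for $\xi$. ∎

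## References

[A] S. Angenent, Large time asymptotics for the porous media equation, in *Nonlinear Diffusion Equations and Their Equilibrium States I*, Springer, 1988.

[CL] E. Coddington, N. Levinson, *Theory of Ordinary Differential Equations*, McGraw-Hill, 1955.

[CR] X. Cabré, X. Ros-Oton, Sobolev and isoperimetric inequalities with monomial weights, *J. Differential Equations* 255 (2013).

[CS] D. Coutand, S. Shkoller, Well-posedness in smooth function spaces for the moving-boundary three-dimensional compressible Euler equations in physical vacuum, *Arch. Ration. Mech. Anal.* 206 (2012).

[CT] J. A. Carrillo, G. Toscani, Asymptotic $L^1$-decay of solutions of the porous medium equation to self-similarity, *Indiana Univ. Math. J.* 49 (2000).

[DD] M. Del Pino, J. Dolbeault, Best constants for Gagliardo–Nirenberg inequalities and applications to nonlinear diffusions, *J. Math. Pures Appl.* 81 (2002).

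[IT] M. Ifrim, D. Tataru, The compressible Euler equations in a physical vacuum: a comprehensive Eulerian approach, arXiv:2007.05668.

[JM] J. Jang, N. Masmoudi, Well-posedness of compressible Euler equations in a physical vacuum, *Comm. Pure Appl. Math.* 68 (2015).

[KL] T. Kato, C. Y. Lai, Nonlinear evolution equations and the Euler flow, *J. Funct. Anal.* 56 (1984).

[L] T.-P. Liu, Compressible flow with damping and vacuum, *Japan J. Indust. Appl. Math.* 13 (1996).

[LZ] T. Luo, H. Zeng, Global existence of smooth solutions and convergence to Barenblatt solutions for the physical vacuum free boundary problem of compressible Euler equations with damping, *Comm. Pure Appl. Math.* 69 (2016).

[O] F. Otto, The geometry of dissipative evolution equations: the porous medium equation, *Comm. Partial Differential Equations* 26 (2001).

[S1] C. Seis, Long-time asymptotics for the porous medium equation: the spectrum of the linearized operator, arXiv:1304.0834.

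[S2] C. Seis, Invariant manifolds for the porous medium equation, arXiv:1505.06657.

[Si] T. Sideris, Global existence and asymptotic behavior of affine motion of 3D ideal fluids surrounded by vacuum, *Arch. Ration. Mech. Anal.* 225 (2017).

[Z1] H. Zeng, Global solutions to the gas-vacuum interface problem of isentropic compressible inviscid flows with damping in spherically symmetric motions and physical vacuum, arXiv:1410.8471.

[Z2] H. Zeng, Time-asymptotics of physical vacuum free boundaries for compressible inviscid flows with damping, arXiv:2003.14072.

[Z3] H. Zeng, Almost global solutions to the three-dimensional isentropic inviscid flows with damping in physical vacuum around Barenblatt solutions, *Arch. Ration. Mech. Anal.* 239 (2021).

[Z4] H. Zeng, Global existence and asymptotic equivalence to Barenblatt-type solutions for the physical vacuum free boundary problem of damped compressible Euler equations in M-D, arXiv:2511.03191.
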